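# How Many Events Does an Incentive-Compatible Forecasting Competition Need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many independent events are needed to award a single prize to an accurate forecaster when truthful reporting must be exactly optimal. The best known guarantee for $n$ forecasters, achieved by the I-ELF mechanism of Witkowski et al., is of order $n\log n$. We introduce two mechanisms that are strictly incentive compatible under belief independence, the same notion that I-ELF satisfies. The first selects a forecaster who leads by $\Delta$ with probability $1-\delta$ using $O(\log(n/\delta)/\Delta^2)$ events, which is optimal even without incentive constraints. The second needs no lead. It selects a forecaster within $\epsilon$ of the best using $O(\log^2 n\cdot\log(1/\delta)/\epsilon^2)$ events, for every $\delta\ge n^{-\ln n}$. We prove a matching lower bound for all mechanisms that are incentive compatible under belief independence. Exact truthfulness therefore costs only a constant factor when there is a clear leader, and a factor of order $\log n$, at fixed confidence, when there is not.

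## 1. Introduction

Forecasting tournaments and machine learning contests usually give their prize to the participant with the highest score. This rewards manipulation. A forecaster who is behind gains from exaggerating her beliefs (Lichtendahl and Winkler 2007), and one who is ahead can gain from hedging them, however many events there are (Monroe et al. 2025).

Witkowski et al. (2021) showed that randomization removes this problem. Their Independent-Event Lotteries Forecasting Competition Mechanism (I-ELF) is strictly incentive compatible for forecasters who regard different events as unrelated, a condition called belief independence. They proved that if one of $n$ forecasters leads all others in accuracy by $\Delta$, then I-ELF selects her with probability $1-\delta$ once there are $2(n-1)^2\Delta^{-2}\ln(2(n-1)/\delta)$ events.

Frongillo et al. (2021) dropped the assumption of a lead. They showed that $5(n-1)\epsilon^{-2}\ln(4(n-1)/\delta)$ events suffice for I-ELF to select someone within $\epsilon$ of the best, and that I-ELF and its natural relatives need $\Omega(n\log n)$ events. They also reached the nonstrategic optimum of order $\log n/\epsilon^2$, but with mechanisms that are only approximately truthful. Later work extends approximate truthfulness to correlated events (Frongillo et al. 2023) and exact truthfulness to online learning (Komiyama et al. 2025), where the dependence on $n$ is again polynomial. To our knowledge, $n\log n$ has remained the best bound for an exactly truthful competition.

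In this paper, we find the optimal number of events for both objectives.

| Objective | Best earlier bound | This paper |
|---|---|---|
| Select a forecaster who leads by $\Delta$ | $O(n\log(n/\delta)/\Delta^2)$ | $\Theta(\log(n/\delta)/\Delta^2)$ |
| Select a forecaster within $\epsilon$ of the best | $O(n\log(n/\delta)/\epsilon^2)$ | $\Theta(\log^2 n\cdot\log(1/\delta)/\epsilon^2)$ for $\delta\ge n^{-\ln n}$ |

The upper bounds hold for every bounded strictly proper scoring rule. The lower bounds are for the quadratic rule, with $\Delta$ and $\epsilon$ below an absolute constant and $\delta\le1/4$. We also show that belief independence cannot be dropped.

I-ELF hands out one point per event, so each forecaster effectively receives a $1/n$ share of the data. Our mechanisms instead score a forecaster on one random set of events and her rivals on disjoint sets. We call this *cross-scoring*. Every forecaster is evaluated in her own version of the contest, so all of them can use the same events. The difficulty is to make the winning probabilities from these different versions add up to one.

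Several ingredients have precedents. Turning scores into lotteries underlies I-ELF and the binarized scoring rule of Hossain and Okui (2013). Random partitions are used in auctions (Goldberg et al. 2006) and impartial selection (Alon et al. 2011), where agents rather than events are split. Leaving an unallocated remainder to an excluded agent appears in Faltings (2005), and Komiyama et al. (2025) use a dummy expert in a similar role. Exponential weights were brought to forecasting competitions by Frongillo et al. (2021).

## 2. Model

We use the model of Witkowski et al. (2021). There are $n\ge2$ forecasters and $m$ events $X_1,\dots,X_m\in\{0,1\}$. Forecaster $i$ reports $y_{i,k}\in[0,1]$ on event $k$. A *mechanism* maps the reports and outcomes to a random winner, and each forecaster maximizes her probability of winning.

A *belief* of forecaster $i$ is a joint distribution of the outcomes and the other forecasters' reports. It is *belief independent* if the pairs $(X_k,Y_{-i,k})$ are independent across $k$. Within an event, the others' reports may be correlated with the outcome in any way. The truthful report is $p_{i,k}=\mathbf E[X_k]$.

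**Definition 1.** A mechanism is *incentive compatible under belief independence* if, for every forecaster and every belief-independent belief, the truthful report maximizes her probability of winning. It is *strictly* so if the maximizer is unique.

Fix a scoring rule $R:[0,1]\times\{0,1\}\to[0,1]$ that is *strictly proper*: if $X$ has mean $p$, then $y=p$ uniquely maximizes $\mathbf E[R(y,X)]$. The *quadratic rule* is $1-(y-x)^2$.

To measure accuracy, we assume that the outcomes are independent with unknown means $\theta_k\in[0,1]$. The *accuracy* of forecaster $i$ is
$$a_i=\frac1m\sum_{k=1}^m\mathbf E_{X_k\sim\theta_k}\bigl[R(y_{i,k},X_k)\bigr].$$
The *accuracy gap* $\Delta$ is the difference between the two largest accuracies. Forecaster $i$ is *$\epsilon$-optimal* if $a_i\ge\max_ja_j-\epsilon$.

**Definition 2.** A mechanism is *$(\epsilon,\delta)$-accurate* if, for all reports and all $\theta$, it selects an $\epsilon$-optimal forecaster with probability at least $1-\delta$.

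We use one earlier result. The mechanism ELF selects $i$ with probability $\frac1n+\frac1n\bigl(s_i-\frac1{n-1}\sum_{j\ne i}s_j\bigr)$, where $s_j$ is the average realized score of $j$. It is strictly incentive compatible for all beliefs (Witkowski et al. 2021, Theorem 3).

## 3. Forecasting Competitions Using Cross-Scoring

### 3.1. Mechanism

Once the outcomes $x_k$ are known, draw independent bits $b_{i,k}$ with $\Pr(b_{i,k}=1)=R(y_{i,k},x_k)$. They form a matrix $b$ with one row per forecaster and one column per event. For a set $S$ of events, let $b_i(S)$ be the mean of row $i$ over $S$. Write $r_i$ for the mean of the whole row.

**Definition 3.** A function of $b$ is *admissible for $i$* if, for every $k$, its increment when $b_{i,k}$ changes from 0 to 1 is nonnegative and does not depend on the other entries of column $k$.

For example, a function is admissible for $i$ if it is nondecreasing in row $i$ and reads that row only in columns where it reads no other row. Averages of admissible functions are admissible.

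**Definition 4.** *Claims* are nonnegative functions $c_1,\dots,c_{n-1}$ of $b$ such that

- (a) $c_i$ is admissible for $i$, and $-c_i$ is admissible for $n$;
- (b) $\sum_{i<n}c_i(b)\le1$ for every $b$.

The associated *cross-scored mechanism* selects each $i<n$ with probability $c_i(b)$ and selects $n$ otherwise.

The special role of forecaster $n$ can be assigned at random if symmetry is wanted.

### 3.2. Incentive Analysis

**Lemma 1.** *Every cross-scored mechanism is incentive compatible under belief independence. It becomes strictly so if ELF is run in its place with any fixed positive probability.*

For intuition, a forecaster's bit on one event is multiplied by a nonnegative coefficient that depends only on other events. Under belief independence, she therefore wants to maximize the expectation of that bit.

## 4. Selecting the Most Accurate Forecaster

### 4.1. Mechanism

Let $m\ge3$ and $\ell=\lfloor m/3\rfloor$. Draw three disjoint sets $A,B,C$ of $\ell$ events each, uniformly at random. The *lead* of forecaster $i<n$ is
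$$L_i=b_i(A)-\max\Bigl\{b_n(C),\ \max_{j<n,\ j\ne i}b_j(B)\Bigr\}.$$
Let $\varphi(t)=\max\{0,\,1-ne^{-\ell t^2/2}\}$ for $t\ge0$, and $\varphi(t)=0$ for $t<0$. Define
$$c_i(b)=\mathbf E_{A,B,C}\bigl[\varphi(L_i)\bigr].$$
The *Lead Mechanism* runs ELF with probability $e^{-m}$ and otherwise runs the cross-scored mechanism with these claims.

The expectation is essential. For a single draw of $A,B,C$, the numbers $\varphi(L_i)$ can add up to more than one. Their averages cannot, because $\varphi$ withholds enough from the best row to cover the lucky draws of all other rows.

### 4.2. Accuracy

**Theorem 1.** *The Lead Mechanism is well defined and strictly incentive compatible under belief independence. If the accuracy gap is $\Delta>0$, it selects the most accurate forecaster with probability at least*
$$1-2n\exp\bigl(-\lfloor m/3\rfloor\Delta^2/8\bigr).$$
*In particular, $m\ge24\Delta^{-2}\ln(2n/\delta)+3$ events suffice for probability $1-\delta$.*

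The mechanism does not need to know $\Delta$ or $\delta$. For $n=1000$, $\Delta=0.1$ and $\delta=0.05$, the theorem asks for about 25,500 events, whereas the bound of Frongillo et al. (2021) asks for about 5.6 million.

The rate cannot be improved, even if incentives are ignored. Frongillo et al. (2021) prove a nonstrategic lower bound for $\epsilon$-optimal selection and note that it does not cover instances with a gap. A standard testing argument does.

**Proposition 1.** *Let $R$ be the quadratic rule, $\Delta\le1/200$ and $\delta\le1/4$. Suppose a mechanism selects the most accurate forecaster with probability at least $1-\delta$ whenever the gap exceeds $\Delta$. Then $m\ge c\ln(n/\delta)/\Delta^2$ for an absolute constant $c>0$.*

## 5. Selecting a Nearly Most Accurate Forecaster

If several forecasters are almost tied, the Lead Mechanism may give nearly all the probability to forecaster $n$, however poor she is. Without a gap, the claims must add up to almost exactly one. We first achieve this up to a constant factor.

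### 5.1. Nomination Lotteries

Let $\Gamma$ be a group of forecasters, $E$ a set of $2\ell$ events, and $0<\eta\le\sqrt\ell$. Split $E$ uniformly at random into halves $A$ and $B$. For $i\in\Gamma$, put
$$f_i=e^{-1/2}\,\mathbf E_{A,B}\left[\frac{e^{\eta b_i(A)}}{e^{\eta b_i(A)}+\sum_{j\in\Gamma\setminus\{i\}}e^{\eta b_j(B)}}\right],\qquad \pi_i=\frac{e^{\eta b_i(E)}}{\sum_{j\in\Gamma}e^{\eta b_j(E)}}.$$

**Lemma 2.** *Each $f_i$ is admissible for $i$, and $\pi_i/e\le f_i\le\pi_i$.*

The *nomination lottery* nominates $i$ with probability $f_i$, and nobody with the remaining probability. Suppose $\Gamma$ is nonempty and $\eta=\ln(2n)/\gamma$. Members whose mean on $E$ is more than $\gamma$ below the best in $\Gamma$ then have total $\pi$-weight at most $1/2$. So with probability at least $1/(2e)>1/6$, the lottery nominates someone within $\gamma$ of that best mean.

### 5.2. Mechanism

To reach confidence $1-\delta$, we split the forecasters into about $\log(1/\delta)$ groups and hold one lottery per group. If many forecasters are good, some good forecaster is almost certain to be nominated. If few are good, they fit on a shortlist whose members can each be scored on separate events.

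Given $\epsilon\in(0,1)$ and $\delta\in(0,1/2]$, set $\gamma=\epsilon/11$, $\alpha=\delta/14$ and $\eta=\ln(2n)/\gamma$. Let $K$ be the least positive integer with
$$2^{-K}+K(5/6)^{K/4-1}\le\frac{\alpha}{2K},\tag{1}$$
so that $K=O(\log(1/\delta))$. Let
$$\ell=\Bigl\lceil\gamma^{-2}\max\bigl\{\ln^2(2n),\ \ln\bigl(2n^2(4K+3)/\alpha\bigr)\bigr\}\Bigr\rceil,$$
and assume $m\ge(4K+3)\ell$. A *block* is a set of $\ell$ events.

A *playoff* takes a field of forecasters, some of whom are nominees, and a score $Z_j$ for each. It ranks them by score, breaking ties by index. The top-ranked forecaster, the *leader*, wins if she passes the *margin test*: her score exceeds that of every nominee from another group by more than $7\gamma$. Otherwise, the top-ranked nominee wins.

For $n\ge K+2$, the claims are defined by the following experiment.

1. Draw $4K+3$ disjoint blocks uniformly at random: one *pilot block*, two blocks for each of $K$ groups, and $2K+2$ *private blocks*. Place each forecaster $j<n$ in a group, independently and uniformly.
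2. Independently in each group, hold the nomination lottery on the union of that group's two blocks. Let $V$ be the set of nominees.
3. For each $i<n$, let $T_i$ consist of the $K$ forecasters in $\{1,\dots,n-1\}\setminus\{i\}$ with the highest pilot means, with ties broken by index. Let $\tau_i$ be the lowest pilot mean in $T_i$. Obtain $V_i$ from $V$ by deleting the nominee of $i$'s group, unless that nominee is $i$.
4. Hold *$i$'s playoff* on the field $\Phi_i=\{i\}\cup T_i\cup V_i$ with nominees $V_i$. Forecaster $i$ receives the first private block. The other members receive the next ones in order of index, and forecaster $n$ receives the last one. The score $Z_j$ is the mean of row $j$ on the block she receives.
5. Say that $i$ *qualifies* if she wins her playoff and either $i\in V$ or $Z_i>\tau_i+2\gamma$. With $b$ fixed, put
$$c_i(b)=\frac{\Pr(i\text{ qualifies and }Z_i>Z_n)}{1+3\alpha}.$$

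For $n\le K+1$, simply give every forecaster her own random block, with the blocks disjoint, and let $c_i(b)$ be the probability that $i$ ranks first. The *Playoff Mechanism* runs ELF with probability $\alpha$ and otherwise runs the cross-scored mechanism with these claims.

**Theorem 2.** *The Playoff Mechanism is well defined, strictly incentive compatible under belief independence, and $(\epsilon,\delta)$-accurate for every $m\ge(4K+3)\ell$. This threshold is*
$$O\left(\frac{\bigl(\log^2n+\log(1/\delta)\bigr)\log(1/\delta)}{\epsilon^2}\right).$$

The margin test ignores a forecaster's own group, so she cannot gain by influencing which of her rivals is nominated. The main step of the proof shows that the $n-1$ playoffs, although their fields differ, almost always reproduce one common contest.

### 5.3. Lower Bound

One might hope to replace $\log^2n$ by the nonstrategic $\log n$. No mechanism can do so. The next theorem assumes neither anonymity nor smoothness, and the mechanism need not be based on scores.

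**Theorem 3.** *Let $R$ be the quadratic rule. There are absolute constants $c,\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$ and $e^{-\sqrt n}\le\delta\le1/4$, every $(\epsilon,\delta)$-accurate mechanism that is incentive compatible under belief independence has*
$$m\ \ge\ c\,\frac{\ln^2n\cdot\ln(1/\delta)}{\epsilon^2}.$$

For intuition, incentive compatibility prevents a forecaster's chance of winning from depending on whose mistakes she shares. We build two camps of forecasters, each with a continuum of skill levels. Forecasters of equal skill must be treated alike across camps. This forces the probability that a given camp wins to follow a logistic curve whose slope is of order $\log n/\epsilon$. Following such a curve to within $\delta$ takes the stated number of events.

An $(\epsilon,\delta)$-accurate mechanism satisfies the hypothesis of Proposition 1 with $\Delta=\epsilon$. That proposition covers bounded $n$, and $e^{-\sqrt n}\le n^{-\ln n}$ for large $n$. We obtain the following.

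**Corollary 1.** *For the quadratic rule, $\epsilon\le\epsilon_0$ and $n^{-\ln n}\le\delta\le1/4$, the number of events needed for $(\epsilon,\delta)$-accuracy together with (strict) incentive compatibility under belief independence is $\Theta(\log^2n\cdot\log(1/\delta)/\epsilon^2)$.*

## 6. Discussion

### 6.1. Necessity of Belief Independence

ELF is incentive compatible for all beliefs, but it never selects anyone with probability above $2/n$. In the worst case, no mechanism with that incentive property does better.

**Proposition 2.** *Let $R$ be the quadratic rule, and suppose truthful reporting is optimal for all beliefs. For every $m$, there is an instance with independent events and gap $1/4$ in which the most accurate forecaster wins with probability at most $2/n$.*

### 6.2. Practical Implementation

Our claims are finite averages, but evaluating them by enumeration takes exponential time. A plain Monte Carlo estimate would not preserve condition (b) exactly. We have studied the number of events only, and we have not optimized the constants of the Playoff Mechanism.

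### 6.3. Remaining Gaps

For $\delta<n^{-\ln n}$, Theorem 2 gives $O(\log^2(1/\delta)/\epsilon^2)$ events, and we have no matching lower bound.

Frongillo et al. (2021) use the weaker notion of immutable beliefs, in which each forecaster treats the others' reports as constants. Theorems 1 and 2 apply to that notion too, but Theorem 3 does not. For $\epsilon$-optimal selection with immutable beliefs and fixed $\delta$, the optimal dependence on $n$ thus lies between $\log n$ and $\log^2n$.

## 7. Conclusion

Exact truthfulness does not require the number of events to grow linearly with the number of contestants. Cross-scoring identifies a clear leader at the nonstrategic rate. Without a clear leader, incentive compatibility under belief independence has a cost: the dependence on $n$ rises from $\log n$ to $\log^2n$, and no further.

## Appendix A. A Concentration Bound

We use the following version of the inequality of Hoeffding (1963).

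**Lemma 3.** *Let $\beta_1,\dots,\beta_m$ be independent bits, possibly constant, whose expectations average to $a$. Let $S$ be an independent, uniformly random set of $\ell$ indices, and let $\xi=\frac1\ell\sum_{k\in S}\beta_k-a$. Then $\Pr(|\xi|>t)\le2e^{-2\ell t^2}$ for $t\ge0$. For two such errors $\xi,\xi'$, however dependent, all real $\lambda$ and all $t\ge0$,*
$$\mathbf E\,e^{\lambda(\xi-\xi')}\le e^{\lambda^2/(2\ell)},\qquad\Pr(\xi-\xi'\ge t)\le e^{-\ell t^2/2}.$$

*Proof.* By Maclaurin's inequality and then Hoeffding's lemma,
$$\mathbf E_S\prod_{k\in S}\mathbf E\,e^{\lambda\beta_k/\ell}\le\bigl(1+a(e^{\lambda/\ell}-1)\bigr)^\ell\le e^{\lambda a+\lambda^2/(8\ell)}.$$
So $\mathbf E\,e^{\lambda\xi}\le e^{\lambda^2/(8\ell)}$. Cauchy–Schwarz gives the moment bound for $\xi-\xi'$, and Chernoff's method gives both tail bounds. ∎

## Appendix B. Proof of Lemma 1

Let $F_i(b)$ be the probability of selecting $i$. By condition (a), $F_i$ is admissible for $i$. This includes $F_n=1-\sum_{i<n}c_i$.

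Fix a belief-independent belief of forecaster $i$ and any report of hers. The columns of $b$ are then independent. For each $k$, write $F_i=u+b_{i,k}v$, where $u$ does not depend on $b_{i,k}$ and $v\ge0$ does not depend on column $k$. Then
$$\mathbf E[F_i]=\mathbf E[u]+\mathbf E[R(y_{i,k},X_k)]\,\mathbf E[v],$$
and neither $\mathbf E[u]$ nor $\mathbf E[v]$ depends on $y_{i,k}$. By properness, replacing $y_{i,k}$ with $p_{i,k}$ does not lower $\mathbf E[F_i]$. Doing so for each $k$ in turn shows that truthful reporting is optimal. Since it is uniquely optimal under ELF, it is uniquely optimal under the mixture. ∎

## Appendix C. Proof of Theorem 1

**Condition (a).** For fixed $A,B,C$, the function $\varphi(L_i)$ reads only row $i$ on $A$, only row $n$ on $C$, and neither of these rows elsewhere. It is nondecreasing in row $i$ and nonincreasing in row $n$. Averaging gives (a).

**Condition (b).** This is trivial for $n=2$, so let $n\ge3$ and fix $b$. Relabel the first $n-1$ forecasters so that $r_1\ge r_2\ge\dots\ge r_{n-1}$. Put
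$$g=r_1-r_2,\qquad t_0=\sqrt{2\ln n/\ell},\qquad q=e^{-\ell(g+t_0)^2/2}\le1/n.$$
For $2\le j<n$, the event $\varphi(L_j)>0$ requires $b_j(A)-b_1(B)>t_0$. Since $r_1-r_j\ge g$, Lemma 3 gives $c_j\le q$.

By the same lemma, with probability at least $1-1/n$ we have $L_1\le b_1(A)-b_2(B)\le g+t_0$. In that case $1-\varphi(L_1)\ge nq$. Hence
$$1-c_1\ge(n-1)q\ge\sum_{2\le j<n}c_j.$$
This proves (b), and Lemma 1 gives strict incentive compatibility.

**Accuracy.** Now let the outcomes and bits be random. Row $j$ consists of independent bits whose expectations average to $a_j$. Let $i$ be the most accurate forecaster.

If $i<n$, Lemma 3 and a union bound give $\Pr(L_i<\Delta/2)\le(n-1)e^{-\ell\Delta^2/8}$. Also, $1-\varphi(\Delta/2)\le ne^{-\ell\Delta^2/8}$. So $1-\mathbf E[c_i]\le(2n-1)e^{-\ell\Delta^2/8}$.

If $i=n$, then $\sum_{j<n}\mathbf E[c_j]\le\sum_{j<n}\Pr(b_j(A)>b_n(C))\le(n-1)e^{-\ell\Delta^2/2}$.

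In both cases, running ELF adds at most $e^{-m}\le e^{-\ell\Delta^2/8}$ to the failure probability. ∎

## Appendix D. Proof of Proposition 1

Put $t=5\Delta\le1/40$. Take $2\le n'\le n$ and vectors $u^1,\dots,u^{n'}\in\{\pm1\}^m$, any two of which differ in at least $m/4$ coordinates. Forecaster $j\le n'$ reports $1/2+u^j_k/4$ on event $k$, and all remaining forecasters report 0. Let $\theta^j_k=1/2+tu^j_k$.

Up to a common constant, accuracy equals $-\frac1m\sum_k(y_{i,k}-\theta_k)^2$. Under $\theta^j$, forecaster $j$ therefore leads each other forecaster $i\le n'$ by at least $t/4>\Delta$, and the rest by at least $1/8$. The mechanism must identify $j$ with probability $1-\delta$. The Kullback–Leibler divergence between any two of these outcome distributions is at most $4t^2m/(1/4-t^2)\le18t^2m$.

First take $n'=2$ with opposite vectors. The data-processing inequality gives
$$18t^2m\ge(1-2\delta)\ln\frac{1-\delta}{\delta}\ge\frac13\ln\frac1\delta.\tag{2}$$
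In particular, $m>40$.

Next, at most $2^me^{-m/8}$ sign vectors lie within Hamming distance $m/4$ of a given one. A greedy choice therefore allows $n'=\min\{n,\lceil e^{m/8}\rceil\}$. Fano's inequality gives $\frac34\ln n'\le18t^2m+\ln2$. If $n'<n$, then $\ln n'\ge m/8$, which forces $m<9$, a contradiction. So $n'=n$. By (2), $\ln2\le27t^2m$, and hence $\frac34\ln n\le45t^2m$. Together with (2), this proves the claim. ∎

## Appendix E. Proof of Lemma 2

For a fixed split, the fraction defining $f_i$ is nondecreasing in row $i$. It reads that row only on $A$ and the other rows only on $B$. So $f_i$ is admissible for $i$.

Put $\xi_i=b_i(A)-b_i(E)$, and $\xi_j=b_j(B)-b_j(E)$ for $j\ne i$. The fraction equals $\pi_i/D$, where $D=\sum_j\pi_je^{\eta(\xi_j-\xi_i)}$. Lemma 3, applied within $E$, gives $\mathbf E\,e^{\pm\eta(\xi_j-\xi_i)}\le e^{1/2}$. By convexity of $1/x$,
$$e^{-1/2}\le\frac1{\mathbf E[D]}\le\mathbf E\Bigl[\frac1D\Bigr]\le\sum_j\pi_j\,\mathbf E\,e^{\eta(\xi_i-\xi_j)}\le e^{1/2}.$$
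Multiplying by $e^{-1/2}\pi_i$ completes the proof. ∎

## Appendix F. Proof of Theorem 2

Call a block *precise* if $|b_j(S)-r_j|\le\gamma$ for every forecaster $j$, where $S$ is the block. Let $\mathcal P$ be the event that all blocks are precise. For fixed $b$, Lemma 3 and the choice of $\ell$ give
$$\Pr(\mathcal P^c)\le2n(4K+3)e^{-2\ell\gamma^2}\le\alpha/n.\tag{3}$$
Similarly, when $b$ is random, $|r_j-a_j|\le\gamma$ for all $j$ except with probability at most $\alpha$.

If $n\le K+1$, conditions (a) and (b) are immediate. Outside these two failure events and the ELF branch, the winner is $4\gamma$-optimal. So assume $n\ge K+2$.

**Part 1: Condition (a).** Fix the blocks, the groups, and the nominees of all groups other than $i$'s. Let $I^1$ be the indicator of "$i$ qualifies and $Z_i>Z_n$" when $i$ is nominated, and $I^0$ the same indicator when she is not. By the definition of $V_i$, the value $I^0$ does not depend on whom her group nominates instead.

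If she is not nominated, she wins her playoff exactly when she is the leader and passes the margin test. If she is nominated, she wins exactly when she is the top nominee and either she is the leader or the leader fails the test. Raising $Z_i$ preserves each of these conditions, since it can only make another leader's test harder. Thus $I^0$ and $I^1$ are nondecreasing in $Z_i$. Also $I^0\le I^1$, since a nominated leader always wins.

Let $J^0$ and $J^1$ be their averages over the other groups' lotteries. Given the blocks and groups, the probability defining $c_i$ is
$$J^0+f_i\,(J^1-J^0).$$
Row $i$ enters in two places. On her group's blocks, it enters only through $f_i$. This function is admissible, and its coefficient $J^1-J^0$ is nonnegative and does not read those blocks. On the first private block, row $i$ enters monotonically through $Z_i$, and no other row is read. So the expression is admissible for $i$.

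Row $n$ is read only on the last private block, where no other row is read, and the expression is nonincreasing in it. Averaging over blocks and groups gives (a).

**Part 2: Two good nominees exist.** From now on, fix $b$. Let $\rho$ be the $K$th largest of $r_1,\dots,r_{n-1}$. Let $\mathcal N$ be the event that at least two nominees have $r_j\ge\rho-3\gamma$.

Condition on a choice of blocks that satisfies $\mathcal P$. The $K$ best rows among the first $n-1$ occupy more than $K/4$ groups, except with probability at most $2^K4^{-K}=2^{-K}$. Each group they occupy has a member whose mean on the group's blocks is at least $\rho-\gamma$. By Section 5.1, each such group independently, with probability at least $1/6$, nominates someone whose mean there is at least $\rho-2\gamma$. That nominee has $r_j\ge\rho-3\gamma$.

Among $q$ such groups, at most one succeeds with probability at most $q(5/6)^{q-1}$. Since $K/4<q\le K$, inequality (1) gives
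$$\Pr(\mathcal P\cap\mathcal N^c)\le\alpha/(2K).\tag{4}$$

**Part 3: The playoffs agree.** Let $H=\{j<n:r_j>\rho+2\gamma\}$. Let $\mathcal F$ denote the pilot block, the group blocks, the groups and the nominees. Let $\mathcal E$ be the event that $\mathcal N$ holds and the pilot block is precise. This event is determined by $\mathcal F$.

On $\mathcal E$, members of $H$ have pilot mean above $\rho+\gamma$, while anyone with $r_j\le\rho$ has pilot mean at most $\rho+\gamma$. Fewer than $K$ forecasters $j<n$ have $r_j>\rho$. Hence, for every $i<n$,
$$H\subseteq\Phi_i\qquad\text{and}\qquad\tau_i\le\rho+\gamma.$$

Since $|\Phi_i\cup V|\le2K+1$, we can extend $i$'s assignment of private blocks to $\Phi_i\cup V$, using the next unused block if necessary. On $\mathcal E$, let $W_i$ be the winner of the playoff on the field $H\cup V$, with nominees $V$ and the scores from this assignment.

Given $\mathcal F$, the private blocks are exchangeable and each assignment is a fixed injection. So the conditional law of $W_i$ is the same for every $i$. It follows that
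$$\sum_{i<n}\Pr(\mathcal E,\ W_i=i)=\Pr(\mathcal E).\tag{5}$$

We claim that on $\mathcal E\cap\mathcal P$, forecaster $i$ qualifies if and only if $W_i=i$. Call $j\in\Phi_i\cup V$ *clear* if $Z_j>\rho+3\gamma$. Clear forecasters belong to $H$, and hence to both fields. Outside any one group there is a nominee with score at least $\rho-4\gamma$. So only a clear forecaster can pass the margin test against $V$.

- Suppose $i\in V$, so that $V_i=V$. If anyone is clear, the two playoffs have the same leader and the same test. If nobody is clear, both leaders fail and the top nominee wins both playoffs. Either way, the winners coincide.
- Suppose $i\notin V$. Her margin test is the same in both playoffs, because $V_i$ and $V$ agree outside her group. She wins either playoff exactly when she is the top clear forecaster and passes this test. In that case $Z_i>\rho+3\gamma\ge\tau_i+2\gamma$, so she qualifies.

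This proves the claim.

**Part 4: Condition (b).** Let $Q_i$ be the event that $i$ qualifies, and let $\rho'$ be the $(K+1)$st largest of $r_1,\dots,r_{n-1}$. On $\mathcal P$ we have $\tau_i\ge\rho'-\gamma$, so a qualifying non-nominee has $r_i>\rho'$. There are at most $K$ such forecasters and at most $K$ nominees. Hence at most $2K$ forecasters qualify on $\mathcal P$.

Split the sample space into $\mathcal E\cap\mathcal P$, $\mathcal P\cap\mathcal N^c$ and $\mathcal P^c$. By Part 3 and (3)–(5), these contribute at most $1$, $\alpha$ and $\alpha$ to the following sum:
$$\sum_{i<n}\Pr(Q_i)\le1+2\alpha.\tag{6}$$
This gives (b), and Lemma 1 gives strict incentive compatibility. In the other direction, the same facts give
$$\sum_{i<n}\Pr(Q_i\cap\mathcal E\cap\mathcal P)\ge\Pr(\mathcal E)-n\Pr(\mathcal P^c)\ge1-3\alpha.\tag{7}$$

**Part 5: Accuracy.** Let $\bar r=\max_{j<n}r_j$. On $Q_i\cap\mathcal E\cap\mathcal P$, we have $W_i=i$, and we claim that $Z_i\ge\bar r-8\gamma$.

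If $\bar r>\rho+2\gamma$, then the leader of $H\cup V$ scores at least $\bar r-\gamma$, and the winner of a playoff is always within $7\gamma$ of its leader. Otherwise, the winner scores at least as much as the top nominee, whose score is at least $\rho-4\gamma\ge\bar r-6\gamma$.

Call $j$ *good* if $r_j\ge\max\{\bar r,r_n\}-9\gamma$. On $Q_i\cap\mathcal E\cap\mathcal P$, the inequality $Z_i>Z_n$ therefore implies that $i$ is good. By (6) and (7), the claims of all forecasters $i<n$ who are not good add up to at most $5\alpha$.

If $n$ is not good, then $Z_n<\bar r-8\gamma$ on $\mathcal P$. By (7), the claims then add up to at least $(1-3\alpha)/(1+3\alpha)\ge1-6\alpha$.

So for every $b$, the cross-scored mechanism selects a good forecaster with probability at least $1-11\alpha$. When $|r_j-a_j|\le\gamma$ for all $j$, a good forecaster is $11\gamma$-optimal. Including the ELF branch, the total failure probability is at most $13\alpha<\delta$. ∎

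## Appendix G. Proof of Theorem 3

The proof has four parts. We derive an invariance from incentive compatibility, construct a random instance, show that a logistic law must hold on it, and bound the number of events that this law requires.

**Part 1: Invariance.** The next lemma is a form of the classical fact that one branch of a proper scoring rule determines the other (Savage 1971).

**Lemma 4.** *Let $S_1,S_1',S_0:[1/2,1]\to[0,1]$. Suppose that for every $p\in[1/2,1]$, the choice $y=p$ maximizes both $pS_1(y)+(1-p)S_0(y)$ and $pS_1'(y)+(1-p)S_0(y)$. Then $S_1(1)-S_1(1/2)=S_1'(1)-S_1'(1/2)$.*

*Proof.* For $p<q$, put $d=S_0(p)-S_0(q)$. Optimality at $p$ and at $q$ gives
$$(1/q-1)\,d\le S_1(q)-S_1(p)\le(1/p-1)\,d,$$
and likewise for $S_1'$. Hence $d\ge0$, and the increments of $S_1$ and $S_1'$ differ by at most $4(q-p)d$. Summing over a partition of $[1/2,1]$ with mesh $h$ bounds the total difference by $4h$. Let $h\to0$. ∎

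Let $M$ be a mechanism as in the theorem. In this appendix, a matrix $b\in\{0,1\}^{n\times m}$ records who is informed about what. Given outcomes $x$, forecaster $i$ reports $x_k$ if $b_{i,k}=1$, and reports $1/2$ otherwise. Let $F_i(b)$ be the probability that $M$ selects $i$ when $x$ is uniform on $\{0,1\}^m$.

**Lemma 5.** *If the columns of $b$ are independent, then $\mathbf E[F_i(b)]$ depends only on the laws of the individual bits $b_{i,k}$ and of the vectors $b_{-i,k}$. It does not depend on how $b_{i,k}$ and $b_{-i,k}$ are coupled.*

*Proof.* Fix $k$, all other columns of $b$, and the outcomes of those other events on which $i$ is informed. Let the remaining outcomes other than $X_k$ be fair coins, and let all reports on events other than $k$ be generated as above. This describes an independent belief about those events under which $i$'s reports on them are truthful.

Let $S_x(y;z)$ be her probability of winning if, on event $k$, she reports $y$, the others report $z$, and the outcome is $x$. For any $z,z'$ and $p$, she may believe that $(X_k,Y_{-i,k})$ equals $(1,z)$ with probability $p$ and $(0,z')$ otherwise. Incentive compatibility says that $y=p$ maximizes
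$$pS_1(y;z)+(1-p)S_0(y;z').$$
By Lemma 4, $S_1(1;z)-S_1(1/2;z)$ does not depend on $z$. By symmetry, $S_0(0;z')-S_0(1/2;z')$ does not depend on $z'$.

Averaging over $X_k$ and the fixed outcomes shows that $F_i=u+b_{i,k}v$, where $u$ does not depend on $b_{i,k}$ and $v$ does not depend on column $k$. So changing the coupling within column $k$ leaves $\mathbf E[F_i]$ unchanged. Apply this to one column at a time. ∎

**Part 2: The instance.** By Proposition 1, $m\ge c'\ln(n/\delta)/\epsilon^2$ for an absolute $c'>0$. This proves the theorem for bounded $n$, so assume that $n$ is large and $\epsilon_0$ is small. Set
$$\kappa=\frac{\ln n}{300\,\epsilon},$$
so that $\kappa\ge5$ and $\pi/\kappa\le24\epsilon$. For real $z$ with $|z|\le\pi/2$, define
$$\mu_\pm=\frac{e^{\pm z/\kappa}}{2\cosh(z/\kappa)}.$$
These two numbers lie in $[1/3,2/3]$ and add up to one.

Draw the following independently.

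- Each forecaster $i$ receives a uniform *camp* $\sigma_i\in\{+,-\}$ and a *level* $v_i\in[0,1]$ with density $\kappa v^{\kappa-1}$. Lower levels are better. The pair $(\sigma_i,v_i)$ is her *type*.
- Each event $k$ receives a sign $s_k$ with $\Pr(s_k=\pm)=\mu_\pm$, a uniform $U_k\in[0,1]$, and a uniform outcome $x_k$.

Set $b_{i,k}=0$ exactly when $s_k=\sigma_i$ and $U_k\le v_i$, and run $M$ on the resulting reports. For every realization, we may apply the accuracy guarantee with $\theta=x$. The accuracy of $i$ is then $1-N_i/(4m)$, where $N_i$ is the number of zeros in her row.

We claim that
$$\Pr(\text{the winner's level is at least }1-24\epsilon)\le1.04\,\delta.\tag{8}$$
Fix a camp $\sigma$. We have $(1-48\epsilon)^\kappa\ge e^{-96\epsilon\kappa}\ge n^{-1/3}$. So the camp contains a forecaster of level at most $1-48\epsilon$, except with probability at most $e^{-n^{2/3}/2}\le\delta/100$.

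The number of events with $s_k=\sigma$ and $1-48\epsilon<U_k\le1-24\epsilon$ is binomial with mean at least $8\epsilon m$. By Chernoff's bound, it exceeds $4\epsilon m$ except with probability at most $e^{-\epsilon m}\le\delta^{c'/\epsilon}\le\delta/100$.

When both statements hold, every member of the camp with level at least $1-24\epsilon$ has more than $4\epsilon m$ additional zeros compared with that forecaster. She is therefore not $\epsilon$-optimal. A union bound over the two camps and the failure event of $M$ gives (8).

**Part 3: A logistic law.** Fix $z$. Given all types, the columns of $b$ are independent, and $\Pr(b_{i,k}=0)=\mu_{\sigma_i}v_i$. By Lemma 5, the conditional probability that $i$ wins depends on her own type only through this product.

The other forecasters' types are independent of hers, as in the environmental equivalence of Myerson (1998). So there is a function $\Psi_i$ with
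$$\Pr(i\text{ wins}\mid\sigma_i,v_i)=\Psi_i(\mu_{\sigma_i}v_i).$$
Let $\Psi=\sum_i\Psi_i$, and let $P_\pm(z)$ be the probability that the winner is in camp $\pm$. Substituting $\lambda=\mu_\pm v$ gives
$$\mu_\pm^\kappa P_\pm=\frac12\int_0^{\mu_\pm}\Psi(\lambda)\,\kappa\lambda^{\kappa-1}\,d\lambda.$$
For $z\ge0$, subtracting the two equations yields
$$\mu_+^\kappa P_+-\mu_-^\kappa P_-=\mu_+^\kappa\Pr\bigl(\text{the winner is in camp }+\text{ and has level at least }\mu_-/\mu_+\bigr).$$
Here $\mu_-/\mu_+=e^{-2z/\kappa}\ge1-24\epsilon$, so (8) applies. The case $z\le0$ is symmetric. Dividing by $(\mu_+\mu_-)^{\kappa/2}$, we find that $G(z)=e^zP_+(z)-e^{-z}P_-(z)$ satisfies
$$|G(z)|\le1.04\,\delta\,e^{|z|}\qquad\text{for }-\pi/2\le z\le\pi/2.\tag{9}$$

**Part 4: The number of events.** Let $h(s)$ be the probability that camp $+$ wins given the signs $s=(s_1,\dots,s_m)$. It does not depend on $z$, and
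$$P_+(z)=\sum_sh(s)\prod_k\mu_{s_k},\qquad P_-(z)=\sum_s\bigl(1-h(s)\bigr)\prod_k\mu_{s_k}.$$

*Case 1: $\delta\le10^{-6}$.* These formulas extend $G$ analytically to a neighborhood of the square $|\operatorname{Re}z|\le\pi/2$, $0\le\operatorname{Im}z\le\pi$. The identity $P_++P_-=1$ continues to hold there. On the square,
$$|\mu_+|+|\mu_-|=\frac{\cosh(\operatorname{Re}z/\kappa)}{|\cosh(z/\kappa)|}\le\frac1{\cos(\operatorname{Im}z/\kappa)}\le e^{\pi^2/\kappa^2},$$
where we used $-\ln\cos t\le t^2$ for $|t|\le1$. Hence
$$|G|\le e^{\pi/2}\bigl(|\mu_+|+|\mu_-|\bigr)^m\le5e^{\pi^2m/\kappa^2}.$$
On the bottom side, (9) gives $|G|\le6\delta$. At the center $z_0=\mathrm i\pi/2$, we have $G(z_0)=\mathrm i(P_++P_-)=\mathrm i$.

Apply the maximum principle to $w\mapsto\prod_{j=0}^3G(z_0+\mathrm i^jw)$ on the translate of the square centered at 0. At each boundary point, one of the four factors is evaluated on the bottom side. Therefore
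$$1\le750\,\delta\,e^{3\pi^2m/\kappa^2}\le\sqrt\delta\,e^{3\pi^2m/\kappa^2},$$
and so $m\ge\kappa^2\ln(1/\delta)/(6\pi^2)$.

*Case 2: $10^{-6}<\delta\le1/4$.* By (9), $P_+(\pi/2)\le0.26+e^{-\pi}<0.31$, and symmetrically $P_+(-\pi/2)>0.69$. The two corresponding laws of $s$ thus have total variation distance at least $0.38$. Their parameters $\mu_+$ lie in $[1/3,2/3]$ and differ by at most $\pi/(2\kappa)$, so their Kullback–Leibler divergence is at most $12m/\kappa^2$. Pinsker's inequality gives $m\ge\kappa^2/50$. This suffices, because $\ln(1/\delta)$ is bounded in this case. ∎

## Appendix H. Proof of Proposition 2

Let all events occur. For $u\in\{0,1\}^n$, let forecaster $j$ report 1 on every event if $u_j=1$, and $1/2$ on every event otherwise. Let $F_i(u)$ be the probability that $i$ wins.

Forecaster $i$ may believe that with probability $p$ all events occur and the others report $z$, and that otherwise no event occurs and the others report $z'$. Her truthful report is then $(p,\dots,p)$. Apply Lemma 4 to reports of the form $(y,\dots,y)$. It shows that the increment $d_i$ of $F_i$ when $u_i$ changes from 0 to 1 does not depend on $u_{-i}$.

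Since $d_i\le F_i(1,\dots,1)$, we have $\sum_id_i\le1$. Writing $e_i$ for the $i$th unit vector, we obtain
$$\sum_iF_i(e_i)=\sum_i\bigl(F_i(0)+d_i\bigr)\le2.$$
So $F_i(e_i)\le2/n$ for some $i$. In the instance $e_i$ with $\theta=(1,\dots,1)$, she is the most accurate forecaster and the gap is $1/4$. ∎
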